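\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Exact Exponential Moments and Error Exponents\\ in High--Dimensional Rank--One Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
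\maketitle

\begin{abstract}
We consider the estimation of a rank--one matrix in white Gaussian noise (the spiked Wigner model), with an arbitrary finite--alphabet prior, and ask how unlikely a large error can be made by the best estimator. We determine the exact growth rate of the smallest exponential moment of the quadratic error, for every signal--to--noise ratio (SNR) and every risk--sensitive factor. For almost every SNR at which estimation is possible, we also determine the exact exponent of the smallest probability that the error exceeds a given level, on an interval of levels that starts at the minimum mean square error. This exponent has a single--letter form: it is the least divergence of a reference law from a scalar Gaussian channel whose SNR is set by the reference law itself. For binary signals and large risk--sensitive factors, the optimal cost is given by the free energy of the Sherrington--Kirkpatrick spin glass, and it follows that the cost has a phase transition.
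\end{abstract}

\section{Introduction}

The minimum mean square error (MMSE) of several high--dimensional Bayesian estimation problems is now known exactly. Like the capacity of a channel, it describes typical behavior only. It does not say how improbable a larger error can be made, which in channel coding is the role of the reliability function.

Merhav \cite{M17} approached this question through the {\it risk--sensitive cost}, $\ln\E\exp\{\alpha(\hat\theta-\Theta)^2\}$. He bounded it from below by $\alpha$ times the MMSE of a reference model, minus the divergence of that model from the true one. The bound is tight for linear Gaussian models. For non--linear signal models, he tried several reference models, and obtained bounds that locate the value of $\alpha$ at which the cost diverges, but do not give the cost itself. He also showed, in a Bernoulli example, that the cost can have phase transitions.

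We compute the optimal cost in a standard non--linear model of high dimension. The parameter $\Theta$ has $n$ i.i.d.\ components, the signal is $\Theta\Theta^T$, and the noise is white and Gaussian. This is the spiked Wigner model, which underlies sparse principal component analysis and $\mathbb{Z}_2$ synchronization. Its MMSE is given by the replica--symmetric formula \cite{DAM,BDM,LM}. We prove three results.

The first is a formula of Parisi type for the optimal risk--sensitive cost, valid for all $\alpha$ and at every SNR $\lambda$. The second is a large--deviations version of the replica--symmetric formula. For almost every $\lambda$ above the estimation threshold, and for error levels $d$ in an interval above the MMSE, the smallest probability of an error larger than $d$ is $e^{-nE(d)+o(n)}$, where
\[
E(d)=\min_Q D(Q\|P_{\lambda q(Q)}).
\]
Here $P_s$ is the joint input--output law of a scalar Gaussian channel with SNR $s$, $q(Q)$ is the second moment of the conditional mean under $Q$, and $Q$ ranges over scalar laws near the typical one whose error is at least $d$. The third result evaluates the cost for binary signals and all $\alpha\ge\lambda/4$. We do not determine $E(d)$ outside the above interval, and we do not consider computational efficiency.

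To our knowledge, the optimal exponents were not previously known. Large deviations of the posterior for {\it typical} observations were found in \cite{GKKZ,CI}, but the exponents above also involve atypical observations and a minimization over estimators. Biroli and Guionnet \cite{BG} found the large deviations of one particular estimator, the top eigenvector. Exponential bounds without matching converses are known for message passing in linear models \cite{RV}.

Our tools come from the theory of spin glasses. Fractional moments of partition functions with $\pm1$ spins were computed in \cite{T07,CGKLM}, and we need their vector version, which we deduce from a theorem of Chen and Mourrat \cite{CM}. We also use the uniform concentration idea behind the generalized Thouless--Anderson--Palmer (TAP) free energy \cite{S,CPS}. Upper deviations of the maximum of that free energy, in models without a signal, were studied by Boursier \cite{B}, and local concavity of the TAP free energy for binary signals was proved in \cite{CFM}. Other borrowed arguments are credited where they appear.

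Section 2 sets up the problem. Section 3 treats a general risk--sensitive factor. Section 4 establishes the single--letter formulas, and Section 5 is devoted to the phase transition.

\section{Notation, Problem Setting and Preliminaries}

For $u,v\in\R^n$, we write $(u,v)=u^Tv/n$ and call it their {\it overlap}. The Euclidean, Frobenius and operator norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\op$. The mean of $g$ under $\mu$ is $\mu[g]$, the Kullback--Leibler divergence is $D(\cdot\|\cdot)$, and $\gamma$ is the standard normal law. Positive constants $C,c$ do not depend on $n$.

Let $P$ be a prior with finite support $\cA\subset[-1,1]$, $|\cA|\ge2$, and let $\lambda>0$. We observe
\begin{equation}\label{model}
Y=\sqrt{\frac{\lambda}{2n}}\,\Theta\Theta^T+Z,\qquad \Theta\sim P^n,
\end{equation}
where the $n\times n$ matrix $Z$ has i.i.d.\ standard normal entries. The sufficient statistic $(Y+Y^T)/\sqrt2$ is the usual symmetric form of the model. Since the signal does not depend on the sign of $\Theta$, we estimate $\Theta\Theta^T$ by a matrix $M=M(Y)$, with the loss $\ell(M,\theta)=\|M-\theta\theta^T\|^2/n^2$. Clipping shows that we may take $|M_{ij}|\le1$. For $\alpha\ge0$, define
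\[
\Lambda_n(\alpha)=\frac1n\ln\min_{M(\cdot)}\E e^{\alpha n\ell(M,\Theta)},\qquad
E_n(d)=-\frac1n\ln\min_{M(\cdot)}\Pr\{\ell(M,\Theta)>d\}.
\]
Their limits, when they exist, are $\Lambda(\alpha)$ and $E(d)$. By the Chernoff bound,
\begin{equation}\label{chernoff}
E_n(d)\ge\alpha d-\Lambda_n(\alpha).
\end{equation}

The symbols $\Pr_0$ and $\E_0$ refer to pure noise, $Y=Z$. Let
\[
H(u)=\sqrt{\frac{\lambda}{2n}}\,u^TYu,\qquad
L(\theta)=P^n(\theta)\exp\Big\{H(\theta)-\frac{n\lambda}{4}(\theta,\theta)^2\Big\}.
\]
Under $\Pr_0$, the field $H$ has covariance $\frac{n\lambda}{2}(u,u')^2$. We write $L(\cB)=\sum_{\theta\in\cB}L(\theta)$. Then $L=L(\cA^n)$ is the likelihood ratio of (\ref{model}) to pure noise, and $\Pi=L(\cdot)/L$ is the posterior. For a law $\mu$ on $\cA^n$, let
\[
f(\mu)=\mu\Big[H(\theta)-\frac{n\lambda}{4}(\theta,\theta)^2\Big]-D(\mu\|P^n)=\ln L-D(\mu\|\Pi),
\]
and let $\mathrm{var}(\mu)=\min_M\mu[\ell(M,\theta)]=\mu[(\theta,\theta)^2]-\mu^{\otimes2}[(\theta,\theta')^2]\le1$. We have $e^{n\Lambda_n(\alpha)}=\E_0e^W$, where
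\begin{equation}\label{W}
W=\min_M\ln\sum_\theta L(\theta)e^{\alpha n\ell(M,\theta)}=\max_\mu\{f(\mu)+\alpha n\,\mathrm{var}(\mu)\}.
\end{equation}
Indeed, the inequality $\ge$ is the change of measure bound. Equality holds for $\mu\propto\Pi e^{\alpha n\ell(M,\cdot)}$ with the minimizing $M$, because stationarity gives $M=\mu[\theta\theta^T]$ (cf.\ \cite{M11}). As $\ell\le4$, this maximizer satisfies $\mu\le e^{4\alpha n}\Pi$.

We use Gaussian concentration freely. In particular, for each $K$ there is $C_K$ with $\Pr_0\{\|Y\|_\op>C_K\sqrt n\}\le e^{-2Kn}$, and $\E_0\exp\{2\max_{|u|^2\le n}H(u)\}\le e^{Cn}$. We also need two comparison inequalities, due to Kahane \cite{K} and Mourtada \cite{Mo}, respectively.

\begin{lemma}\label{comp}
Let $X,X'$ be centered Gaussian processes on the same index set, and write $\bar X=X-\frac12\Var X$.
\begin{enumerate}
\item If $\E X_iX_j\ge\E X'_iX'_j$ for all $i,j$, then $\E\ln\int e^{\bar X}\le\E\ln\int e^{\bar X'}$ for every finite measure.
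\item If $\E(X_i-X_j)^2\le\E(X'_i-X'_j)^2$ for all $i,j$, then $\E e^{\sup(\bar X+g)}\le\E e^{\sup(\bar X'+g)}$ for every deterministic $g$.
\end{enumerate}
\end{lemma}

\pf{Proof} It suffices to treat finite index sets. Take $X,X'$ independent, and differentiate along $X^t=\sqrt{1-t}X+\sqrt tX'$, using Gaussian integration by parts. In part 1, the derivative is $\frac12\E\sum p_ip_j(\E X_iX_j-\E X_i'X_j')$, where $p$ is the Gibbs measure. In part 2, let $F=(\sum_ie^{\beta(\bar X^t_i+g_i)})^{1/\beta}$ with $\beta>1$. The derivative of $\E F$ is $\frac{\beta-1}{4}\E F\sum p_ip_j[\E(X'_i-X'_j)^2-\E(X_i-X_j)^2]$. Let $\beta\to\infty$.\qed

Part 2 is applied as follows. Let each index carry an $n\times k$ matrix $\mathbf m$, with columns $m^a$, rows $\mathbf m_i^T$ and Gram matrix $G=\mathbf m^T\mathbf m/n$, and let $z_i\in\R^k$ be independent standard normal vectors. Then
\begin{equation}\label{star}
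\E_0\exp\sup\Big\{\sum_aH(m^a)+g\Big\}\le
\E\exp\sup\Big\{\sqrt\lambda\sum_iz_i^TG^{1/2}\mathbf m_i-\frac{n\lambda}{4}\|G\|^2+g\Big\}.
\end{equation}
To see this, put $R=\mathbf m^T\mathbf m'/n$. The mean squared increment of the linear process exceeds that of the quadratic one by
$\frac{n\lambda}{2}\|G-G'\|^2+n\lambda\|R-G^{1/2}G'^{1/2}\|^2\ge0$ (this is the inequality of \cite{AY}).

\section{A General Risk--Sensitive Factor}

Let $\varrho$ be a finite, non--zero measure with compact support in $\R^k$, and let $0<x<1$. A {\it path} consists of numbers $x\le x_1\le\dots\le x_T\le1$ and symmetric matrices $0=G_0\preceq\dots\preceq G_T$, with $\tr G_T\le\max_{\mathrm{supp}\,\varrho}|\sigma|^2$. With independent $z_j\sim\mathcal N(0,\lambda(G_j-G_{j-1}))$, define
\begin{equation}\label{rec}
X_T=\ln\int\exp\Big\{\sigma^T\sum_jz_j-\frac\lambda2\sigma^TG_T\sigma\Big\}\varrho(\mathrm d\sigma),\qquad
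X_{j-1}=\frac1{x_j}\ln\E_{z_j}e^{x_jX_j},
\end{equation}
and
\begin{equation}\label{parisi}
\cP_x(\varrho)=\inf_{\rm paths}\Big\{X_0+\frac\lambda4\sum_j(1-x_j)\big(\|G_j\|^2-\|G_{j-1}\|^2\big)\Big\}.
\end{equation}
Let $\mathcal S_k$ be the set of symmetric $k\times k$ matrices with entries in $[-1,1]$. For $S,R\in\mathcal S_k$, let
\[
\Gamma(S,R)=\Big(\frac\lambda4-\frac\alpha k\Big)\sum_{a\ne b}S_{ab}R_{ab}+\alpha\Big(1-\frac1k\Big)\sum_aS_{aa}R_{aa},
\qquad \varrho_S(\sigma)=P^k(\sigma)e^{2\Gamma(S,\sigma\sigma^T)}.
\]

\begin{theorem}\label{all}
For every $P$, $\lambda$ and $\alpha\ge0$, the limit $\Lambda(\alpha)$ exists. For every integer $k\ge\max\{2,4\alpha/\lambda\}$,
\[
0\le\Lambda(\alpha)-\frac1k\max_{S\in\mathcal S_k}\big\{\cP_{1/k}(\varrho_S)-\Gamma(S,S)\big\}\le\frac\alpha k.
\]
\end{theorem}

The integer $k$ is the size of a list of parameter vectors that explain the same observation. No estimate is close to all members of a widely spread list, and in (\ref{W}) this turns out to be the only obstruction. The list behaves as a spin glass with $k$--dimensional spins, and the cost is a moment of order $1/k$ of its partition function. Such moments are evaluated by the next lemma, which is also needed in Section 4.

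\begin{lemma}\label{frac}
For $\sigma_1,\dots,\sigma_n\in\R^k$, let $\sigma^1,\dots,\sigma^k\in\R^n$ be the coordinate vectors and $G(\sigma)$ their overlap matrix. Let
$Z_n=\int\exp\{\sum_aH(\sigma^a)-\frac{n\lambda}4\|G(\sigma)\|^2\}\varrho^n(\mathrm d\sigma)$. Then
$\frac1{nx}\ln\E_0Z_n^x\to\cP_x(\varrho)$.
\end{lemma}

\pf{Proof} We may assume that $\varrho$ has mass one.

The upper bound is Guerra's argument, in the form used in \cite{T07,CGKLM}. Given a path, we may assume that $x=x_1<\dots<x_T<1$, by inserting a level with zero increment and by continuity. Take a Ruelle cascade with these parameters. Averages over it are computed by the recursion in (\ref{rec}) \cite[Theorem 2.9]{P}. Attach to each edge of level $j$ a copy of $z_j$ for each site, and a centered normal scalar of variance $\frac{n\lambda}2(\|G_j\|^2-\|G_{j-1}\|^2)$. Attach also a copy of $H$ to each edge of level 1. All these variables are independent.

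For a configuration $\sigma$ and a branch, let $X$ be $\sum_aH(\sigma^a)$ plus the scalars on the branch, and let $X'=\sum_i\sigma_i^T\sum_jz_{j,i}$. Consider two configurations with cross--overlap matrix $R$, on branches that share $j$ edges. The covariance of $X$ exceeds that of $X'$ by $\frac{n\lambda}2\|R-G_j\|^2$ if $j\ge1$, and both vanish if $j=0$. Part 1 of Lemma \ref{comp} gives
\[
\frac1x\ln\E_0Z_n^x-\frac{n\lambda}4\sum_j(1-x_j)(\|G_j\|^2-\|G_{j-1}\|^2)\le nX_0.
\]

For the lower bound, we use the following case of \cite[Theorems 1.1 and 1.2]{CM}. Consider i.i.d.\ bounded vector spins and a Gaussian Hamiltonian with covariance $n\xi(R)$, where $\xi$ is a convex quadratic form in the overlap matrix. Let each site feel a cascade field with a bounded increasing covariance path $\mathsf c(u)$, $0\le u<1$, and subtract half its variance from each Gaussian term. Then the expected log--partition function, divided by $n$, converges to
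\begin{equation}\label{cm}
\cX(\mathsf c+\nabla\xi(\mathsf p))+\frac12\int_0^1\xi(\mathsf p(u))\,\mathrm du
\end{equation}
for some increasing path $\mathsf p$ of positive semidefinite matrices. Here $\cX$ is the single--site free energy. It is Lipschitz in $L^1$, and on step paths it is given by the recursion (\ref{rec}), a jump at $u$ being the covariance of a level with parameter $u$ (a plain expectation if $u=0$). The path $\mathsf p$ is $-2$ times the derivative of $\cX$ at $\mathsf c+\nabla\xi(\mathsf p)$, so by Gaussian integration by parts it is an average of single--site overlaps.

Give each site a label $\tau_i$, uniform on $\{1,\dots,N\}$, and take the spin to be $(\sigma_i\otimes e_{\tau_i},e_{\tau_i})$. With i.i.d.\ standard normal $Z_{ij}^{ll'}$, take the Hamiltonian $\sqrt{\lambda/2n}\sum_{i,j}Z_{ij}^{\tau_i\tau_j}\sigma_i^T\sigma_j$. Then $\xi(R)=\frac\lambda2\|\sum_lR^{ll}\|^2$, where $R^{ll}$ are the diagonal $k\times k$ blocks of the overlap of the first component. Let $\mathsf c$ have a single jump $A^2I_N$, at $u=x$, on the second component. For a fixed $\tau$, the partition function $Z_n(\tau)$ has the law of $Z_n$. With standard normal $g_{il}$, the expected log--partition function is
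\[
\frac1x\E\ln\E_g\Big[N^{-n}\sum_\tau e^{A\sum_ig_{i\tau_i}-nA^2/2}Z_n(\tau)\Big]^x\le n\kappa+\frac1x\ln\E_0Z_n^x,
\]
where $\kappa=(\frac1x-1)\ln N-(1-x)A^2/2$. We used the subadditivity of $t^x$ and the Jensen inequality.

It remains to bound (\ref{cm}) from below. Put $G(u)=\sum_l\mathsf p^{ll}(u)$, so that $\tr G(u)\le\max|\sigma|^2$ and $\nabla\xi(\mathsf p)=\lambda G\otimes I_N$. By approximation, let $G$ be a step path. The $N$ labels then receive independent copies $z^l$ of the fields in (\ref{rec}), and for each $l$, the terminal function is at least $Ag_l+X_T(z^l)-A^2/2-\ln N$. The recursion is monotone. After the levels of $G$ with parameters at least $x$, its value is therefore at least
\[
\max_l\{Ag_l+X(h^l)\}-A^2/2-\ln N.
\]
Here $h^l$ is the sum of the remaining fields of label $l$, and $X$ is the corresponding intermediate function of (\ref{rec}). Next comes the level of $g$. For positive $y_l$, restricting to the events on which $g_l$ is the largest gives
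\[
\E\max_le^{xAg_l}y_l\ge(1-o(1))\,e^{x^2A^2/2}\sum_ly_l\qquad(A\to\infty),
\]
where $o(1)$ depends only on $A$, $x$ and $N$. The remaining levels are bounded below by plain expectations. Thus
\[
\cX(\mathsf c+\nabla\xi(\mathsf p))\ge\kappa+\frac1x\E\ln\frac1N\sum_le^{xX(h^l)}-o(1).
\]
The Lipschitz constant of $X$ and the covariance of $h^l$ are bounded in terms of $\varrho$ and $\lambda$. Hence, as $N\to\infty$, the middle term differs from $\frac1x\ln\E e^{xX(h^1)}$ by a quantity that vanishes uniformly in $G$. The latter expression is $X_0$ for the path obtained by raising all parameters below $x$ to $x$. This change can only decrease the second term of (\ref{parisi}), which originally equals the second term of (\ref{cm}). So (\ref{cm}) is at least $\kappa+\cP_x(\varrho)-o(1)$, as $A\to\infty$ and then $N\to\infty$.\qed

\pf{Proof of Theorem \ref{all}} For a list $\theta^1,\dots,\theta^k$, let $\bar M=\frac1k\sum_a\theta^a(\theta^a)^T$, and define
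\[
W_k=\frac1k\ln\sum_{\theta^1,\dots,\theta^k}\prod_aL(\theta^a)e^{\alpha n\ell(\bar M,\theta^a)}.
\]
Since $\bar M$ minimizes the total loss of the list, $W_k\le W$. A change of measure to $\mu^{\otimes k}$ gives $W_k\ge f(\mu)+\alpha n(1-\frac1k)\mathrm{var}(\mu)$ for every $\mu$. By (\ref{W}),
\[
W-\alpha n/k\le W_k\le W.
\]
If $R$ is the overlap matrix of the list, then $\sum_a\ell(\bar M,\theta^a)=\sum_aR_{aa}^2-\|R\|^2/k$. The summand in $W_k$ therefore equals
\[
\prod_aP^n(\theta^a)\cdot\exp\Big\{\sum_aH(\theta^a)-\frac{n\lambda}4\|R\|^2+n\Gamma(R,R)\Big\}.
\]
For $k\ge4\alpha/\lambda$, the form $\Gamma$ is non--negative, so $\Gamma(R,R)=\max_{S\in\mathcal S_k}\{2\Gamma(S,R)-\Gamma(S,S)\}$. At an arbitrarily small cost, $S$ can be restricted to a finite net that does not depend on $n$. Up to a constant factor, the maximum can then be moved outside the sum and outside $\E_0$. For a fixed $S$, the linear term turns $P^k$ into $\varrho_S$, and Lemma \ref{frac} gives
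\[
\frac1n\ln\E_0e^{W_k}\to\frac1k\max_S\{\cP_{1/k}(\varrho_S)-\Gamma(S,S)\}.
\]
Every limit point of $\Lambda_n(\alpha)$ thus obeys the stated bounds. As $k$ is arbitrary, the limit exists.\qed

\section{The Single--Letter Regime}

In scalar expressions, $\Theta\sim P$ denotes a single letter. Let $P_s$ be the joint law of $\Theta$ and $Y=\sqrt s\,\Theta+Z$, with $Z\sim\gamma$ independent of $\Theta$. For a law $Q$ on $\cA\times\R$, define
\[
q(Q)=\E_Q\big[\E_Q(\Theta|Y)^2\big],\qquad p(Q)=\E_Q\Theta^2,\qquad d(Q)=p(Q)^2-q(Q)^2.
\]
The replica--symmetric potential is $\Psi(q)=D(P^Y_{\lambda q}\|\gamma)-\lambda q^2/4$, $q\ge0$, where $P_s^Y$ is the output law. It is known \cite{LM,EK} that
\begin{equation}\label{rs}
\frac1n\E\ln L\to\max_{q\ge0}\Psi(q).
\end{equation}
By the formulas for the derivatives of the mutual information \cite{GWSV},
\begin{equation}\label{der}
\Psi'(q)=\frac\lambda2\big[q(P_{\lambda q})-q\big],\qquad \frac{\mathrm d}{\mathrm ds}q(P_s)=\E\Var(\Theta|Y)^2.
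\end{equation}
Call $\lambda$ {\it regular} if $\Psi$ has a unique maximizer $q_*$, with $q_*>0$ and $\Psi''(q_*)<0$.

Almost every $\lambda$ for which zero is not a maximizer is regular. Indeed, the maximizer is unique outside a countable set \cite{LM}. A degenerate positive critical point makes $\lambda$ a critical value of $s\mapsto s/q(P_s)$, and these values form a null set by Sard's theorem. For equiprobable $\pm1$ letters, every $\lambda>1$ is regular, because $q(P_s)$ is strictly concave with slope one at the origin \cite{DAM}.

Fix a regular $\lambda$. Under $P_{\lambda q_*}$, write $m_*=\E(\Theta|Y)$ and $v=\Var(\Theta|Y)$. Let $p_*=\E\Theta^2$ and $\eta=\lambda\E v^2$. By (\ref{der}), $\E m_*^2=q_*$ and $\eta<1$. The limiting MMSE is $d_*=p_*^2-q_*^2$ \cite{LM}.

\begin{theorem}\label{single}
Let $\lambda$ be regular. There are a closed neighborhood $\cU$ of $(q_*,p_*)$ and numbers $\alpha_0>0$ and $d_0>d_*$ such that the following holds with $\cQ=\{Q:(q(Q),p(Q))\in\cU\}$.
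\begin{enumerate}
\item For $0\le\alpha\le\alpha_0$,
\[
\Lambda(\alpha)=\max_{Q\in\cQ}\big\{\alpha\,d(Q)-D(Q\|P_{\lambda q(Q)})\big\}.
\]
\item For $d_*\le d\le d_0$, the limit $E(d)$ exists, and
\[
E(d)=\min\big\{D(Q\|P_{\lambda q(Q)}):\ Q\in\cQ,\ d(Q)\ge d\big\}.
\]
\item As $d\downarrow d_*$, we have $E(d)=(d-d_*)^2/(2V)+O((d-d_*)^3)$, where
\[
V=4\Var\Big(p_*\Theta^2-\frac{q_*}{1-\eta}\,(2\Theta m_*-m_*^2)\Big)>0.
\]
\end{enumerate}
\end{theorem}

Part 1 has the form of the lower bound of \cite{M17}, with a scalar reference model, but it is an equality. The subscript $\lambda q(Q)$ has a simple meaning. Each coordinate is effectively observed through a scalar channel, whose SNR is proportional to the accuracy with which the other coordinates are known. In the dominant error event, this channel behaves like $Q$. The accuracy becomes $q(Q)$, the SNR follows it, and only the divergence from the channel with this new SNR is paid for. The factor $1/(1-\eta)$ in $V$ comes from the same feedback. Some restriction to $\cU$ is necessary, because every critical point of $\Psi$ yields a law with zero divergence.

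The proof occupies the rest of this section. Subsection 4.1 solves the scalar problem. Subsections 4.2 and 4.3 replace the sums over $\theta$ by maxima of a Gaussian field, and Subsections 4.4 and 4.5 bound these maxima from below and from above.

\subsection{The Scalar Problem}

For a law $\nu$ on $\cA$ with mean $m_\nu$, and for $|a|<1/2$, let
\begin{equation}\label{phi}
\begin{gathered}
w(\nu)=am_\nu^2+(b-s/2)\,\nu[\theta^2]-D(\nu\|P),\\
\phi(h)=\max_\nu\{hm_\nu+w(\nu)\},\qquad \psi(s,a,b)=\ln\E e^{\phi(\sqrt sZ)}.
\end{gathered}
\end{equation}
A maximizer has the form $\nu_h\propto Pe^{(h+2am)\theta+(b-s/2)\theta^2}$, where $m$ is its own mean. This equation for $m$ is a contraction. Hence the maximizer is unique, and $\phi$ is smooth in all its arguments, with derivatives that are bounded uniformly in $h$. Since
\[
D(Q\|P_s)=D(Q^Y\|\gamma)+\E_Q\big[D(Q^{\Theta|Y}\|P)-\sqrt sY\Theta+s\Theta^2/2\big],
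\]
maximizing over $Q^{\Theta|Y}$ and then over $Q^Y$ shows that
\[
\psi(s,a,b)=\max_Q\{aq(Q)+bp(Q)-D(Q\|P_s)\}.
\]
The maximizing $Q$ has $(q(Q),p(Q))=\nabla_{a,b}\psi$.

At $(\lambda q_*,0,0)$, the Hessian of $\psi$ in $(a,b)$ is the covariance matrix $\Sigma$ of $(2\Theta m_*-m_*^2,\Theta^2)$. It is non--singular unless $\Theta^2$ is constant, because $m_*$ has a continuous distribution given $\Theta$. If $\Theta^2$ is constant, we fix $p=p_*$ and $b=0$ throughout, and drop that coordinate.

By the implicit function theorem, for $(q,p)$ in a small closed ball $\cU$, the equation $\nabla_{a,b}\psi(\lambda q,a,b)=(q,p)$ has a smooth solution $(a,b)$ that vanishes at $(q_*,p_*)$. From now on, $s=\lambda q$ and $(a,b)$ is this solution. Then
\begin{equation}\label{J}
J(q,p)=\min\{D(Q\|P_{\lambda q}):q(Q)=q,\ p(Q)=p\}=aq+bp-\psi.
\end{equation}
By (\ref{der}), $J=\frac12y^T\Sigma^{-1}y+O(|y|^3)$, where $y=((1-\eta)(q-q_*),\,p-p_*)$. We take $\cU$ so small that $J$ is strongly convex on it. For small $\alpha$, the maximum
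\[
\Lambda^*(\alpha)=\max_\cU\{\alpha(p^2-q^2)-J(q,p)\}
\]
is then attained at a unique point that is smooth in $\alpha$. The values of $p^2-q^2$ and of $J$ at this point satisfy
\begin{equation}\label{exp}
d_\alpha=d_*+V\alpha+O(\alpha^2),\qquad J_\alpha=V\alpha^2/2+O(\alpha^3).
\end{equation}

\subsection{Exponential Concentration of the Overlap}

Consider the model (\ref{model}) with a signal $U$ drawn from an arbitrary product law $\rho$ on $[-2,2]^n$, and let $L_\rho$ be the counterpart of $L$. For $|r|\le4$, let $\Gamma_i$ be the law of $Y_i=\sqrt{\lambda|r|}U_i+Z$, and put
\[
\Psi_\rho(r)=\frac1n\sum_i\E\ln\frac{\mathrm d\Gamma_i}{\mathrm d\gamma}\big(\mathrm{sgn}(r)Y_i\big)-\frac{\lambda r^2}4.
\]
For $r>0$, the difference $\Psi_\rho(r)-\Psi_\rho(-r)$ is the average divergence of the law of $-Y_i$ from that of $Y_i$, so it is non--negative. The next bound follows \cite{EK}.

\begin{lemma}\label{fp}
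For every $\epsilon>0$, there is $c=c(\epsilon,\lambda)>0$ such that, with probability at least $1-2e^{-cn}$,
\[
\frac1n\ln L_\rho\{u:|(u,U)-r|\le\epsilon\}\le\Psi_\rho(r)+\lambda\epsilon^2.
\]
\end{lemma}

\pf{Proof} Given $U$, we have $H(u)=H_0(u)+\frac{n\lambda}2(u,U)^2$, where $H_0$ is the pure noise field. On the set in question, $(u,U)^2\le2r(u,U)-r^2+\epsilon^2$. Apply part 1 of Lemma \ref{comp} to $H_0(u)+\sqrt{n\lambda/2}\,rz_0$ and $\sqrt{\lambda|r|}\,z^Tu$, with standard normal $z_0,z$, and then drop the restriction on $u$. The conditional mean of the left--hand side is at most
\[
\frac1n\sum_i\E_z\ln\int e^{\sqrt{\lambda|r|}z_iu+\lambda rU_iu-\lambda|r|u^2/2}\rho_i(\mathrm du)-\frac{\lambda r^2}4+\frac{\lambda\epsilon^2}2.
\]
This has mean $\Psi_\rho(r)+\lambda\epsilon^2/2$. Gaussian concentration and Hoeffding's inequality complete the proof.\qed

For $\rho=P^n$, the set of maximizers of $\Psi_\rho$ is $\{\pm q_*\}$ if $P$ is symmetric, and $\{q_*\}$ otherwise. Call a pair $\theta,\theta'$ $\epsilon$--{\it typical} if its overlap is within $\epsilon$ of this set, and both $(\theta,\theta)$ and $(\theta',\theta')$ are within $\epsilon$ of $p_*$.

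The variable $\frac1n\ln L$ concentrates exponentially, by Gaussian concentration in $Z$ and bounded differences in $\Theta$. Moreover, $\Theta$ and one posterior sample are distributed as two posterior samples. Combining (\ref{rs}) with Lemma \ref{fp} on a finite grid of values of $r$, and with Hoeffding's inequality for $(\Theta,\Theta)$, we see that the expected posterior probability of an atypical pair is exponentially small. By Markov's inequality, for each $\epsilon>0$ there are $c>0$ and an event $\cG$, determined by $Y$, such that for large $n$,
\begin{equation}\label{good}
\Pr(\cG^c)\le e^{-cn},\qquad \Pi^{\otimes2}\{\mbox{the pair is not $\epsilon$--typical}\}\le e^{-cn}\ \mbox{ on }\cG.
\end{equation}

\subsection{Reduction to a Gaussian Field}

A {\it state} is a product law $\nu=\nu_1\otimes\dots\otimes\nu_n$ on $\cA^n$. Let $m=m_\nu$ be its mean, $q_\nu=(m,m)$ and $p_\nu=\nu[(\theta,\theta)]$. Its TAP free energy is
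\[
F(\nu)=H(m)-D(\nu\|P^n)+\frac{n\lambda}4(q_\nu^2-2p_\nu q_\nu).
\]
Write $u=\theta-m$, and let $\rho$ be the law of $u$ under $\nu$. For a constant $c_0>0$, to be fixed in Subsection 4.4, call $\nu$ {\it quiet} if $\Psi_\rho(r)\le-c_0r^2$ for $0\le r\le4$.

Given $\delta>0$, a {\it grid state} is one in which all the probabilities $\nu_i(\theta)$ are positive multiples of $1/\lceil\delta^{-2}\rceil$. For a state of full support, let $\cM_\nu$ be the set of laws $\mu$ on $\cA^n$ such that
\begin{equation}\label{Mnu}
\|\mu[uu^T]\|\le\delta n,\qquad \mu\big[|(\theta,\theta)-p_\nu|\big]\le\delta,\qquad
\Big|\mu\Big[\ln\frac{\nu}{P^n}\Big]-D(\nu\|P^n)\Big|\le\delta n.
\end{equation}
This set contains $\nu$ when $n$ is large. The first condition implies
\begin{equation}\label{lin}
\mu[(u,y)^2]\le\delta\qquad\mbox{for all }y\in[-1,1]^n.
\end{equation}

\begin{lemma}\label{tap}
Fix $\epsilon>0$ and $K>0$. For all sufficiently small $\delta$ and then all large $n$, there is an event $\cE\subset\{\|Y\|_\op\le C_K\sqrt n\}$, with $\Pr_0(\cE^c)\le e^{-Kn}$, on which the following holds.
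\begin{enumerate}
\item For every grid state $\nu$ and every $\mu\in\cM_\nu$, we have $f(\mu)\le F(\nu)+\epsilon n$.
\item For every quiet grid state $\nu$, some $\mu\in\cM_\nu$ has $f(\mu)\ge F(\nu)-\epsilon n$.
\item If $\nu$ has full support, $\mu\in\cM_\nu$ and $p_\nu^2-q_\nu^2\ge d+\epsilon$, then
$\ln L\{\theta:\ell(M,\theta)>d\}\ge f(\mu)-\epsilon n$ for every $M$.
\end{enumerate}
\end{lemma}

\pf{Proof} Let $f_\nu(\mu)=\mu[H(u)-\frac{n\lambda}4(u,u)^2]-D(\mu\|\nu)$. Expand $H(m+u)$ and use (\ref{Mnu}) and (\ref{lin}). If $\|Y\|_\op\le C_K\sqrt n$ and $\mu\in\cM_\nu$, we obtain
\[
f(\mu)=F(\nu)+f_\nu(\mu)+O(\sqrt\delta\,n),
\]
with a constant that depends on $K$ and $\lambda$ only.

Put $A_\nu=\max_{\cM_\nu}f_\nu$. By the first condition in (\ref{Mnu}), $A_\nu$ is $\delta\sqrt{\lambda n/2}$--Lipschitz in $Y$. Therefore,
\[
{\Pr}_0\{|A_\nu-\E_0A_\nu|>\epsilon n/4\}\le2e^{-\epsilon^2n/(16\lambda\delta^2)}.
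\]
There are at most $(2/\delta^2)^{|\cA|n}$ grid states, so for small $\delta$ the union of these events has probability at most $e^{-2Kn}$. Let $\cE$ be the event that none of them occurs and that $\|Y\|_\op\le C_K\sqrt n$. Since $\E_0A_\nu\le\E_0\ln L_\rho\le0$, part 1 follows.

For part 2, we use a planting argument, as in \cite{ACO}. Take any sequence of quiet grid states, and draw $Y$ from the model with prior $\rho$. For every $t>0$, the event $L_\rho\le e^{-tn}$ has probability at most $e^{-tn}$. Together with Lemma \ref{fp}, this shows that $\frac1n\ln L_\rho\to0$ in probability, and that the overlap of two samples from the posterior $\mu$ of $U$ tends to zero. In other words, $\E\|\mu[uu^T]\|^2=o(n^2)$. The other two conditions in (\ref{Mnu}) hold with high probability by the law of large numbers, since the average of the posterior is the prior.

The posterior attains the unconstrained maximum $\ln L_\rho$ of $f_\nu$. Thus, with high probability, $A_\nu=\ln L_\rho\in[-tn,tn]$. Changing the measure, we get $\Pr_0\{A_\nu\ge-tn\}\ge\frac12e^{-tn}$. As $t$ is arbitrary, Gaussian concentration forces $\E_0A_\nu\ge-o(n)$. This proves part 2.

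For part 3, write
\[
\ell(M,\theta)=\frac{\|M-mm^T\|^2}{n^2}+(\theta,\theta)^2-q_\nu^2-\frac2{n^2}(u^TM\theta+m^TMu).
\]
Since $\mu[|Mu|^2]$ and $\mu[|M^Tu|^2]$ are at most $\delta n\|M\|^2\le\delta n^3$, the last term has $\mu$--mean absolute value at most $4\sqrt\delta$. The set $\cB=\{\ell(M,\cdot)>d\}$ therefore has $\mu(\cB^c)=O(\sqrt\delta/\epsilon)$. Now
\[
f(\mu)\le\mu(\cB)\ln L(\cB)+\mu(\cB^c)\ln L(\cB^c)+\ln2,
\]
and on $\cE$, every non--empty set has $|\ln L(\cdot)|=O(n)$. This proves part 3.\qed

\subsection{The Converse Part}

We show that, if $\cU$ is small enough, then
\begin{equation}\label{conv}
\limsup_{n\to\infty}E_n(d)\le J(q,p)\qquad\mbox{whenever }(q,p)\in\cU\mbox{ and }d<p^2-q^2.
\end{equation}

\pf{Step 1: two scalar inequalities} Let $B_r$ be a Brownian motion with variance $\lambda r$. For $0\le r\le q$, define
\[
\Phi(r,h)=\ln\E e^{\phi(h+B_q-B_r)},\qquad \mathrm dh_r=\lambda m_r\,\mathrm dr+\mathrm dB_r,\qquad m_r=\partial_h\Phi(r,h_r),
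\]
with $h_0=0$. Then $m_r$ is a martingale, and $h_q$ has the law of $\sqrt sZ$ tilted by $e^\phi$. Write $\hat\nu=\nu_{h_q}$ and $e(r)=\E m_r^2$. The mean of $\hat\nu$ is $m_q$, and we have $e(q)=q$ and $\E\hat\nu[\theta^2]=p$. It\^o's formula gives $e'(r)=\lambda\E(\partial_h^2\Phi)^2$ and
\begin{equation}\label{ito}
\psi=\E\phi(h_q)-\frac\lambda2\int_0^qe(r)\,\mathrm dr=\E[m_qB_q+w(\hat\nu)]+\frac\lambda2\int_0^qe(r)\,\mathrm dr.
\end{equation}
Let $\hat\rho$ be the centered version of $\hat\nu$. We claim that for some $c_0>0$, throughout a small $\cU$,
\begin{equation}\label{two}
\int_r^q[e(t)-t]\,\mathrm dt\ge0\quad(0\le r\le q),\qquad \E\Psi_{\hat\rho}(r)\le-2c_0r^2\quad(0\le r\le4).
\end{equation}
At $(q_*,p_*)$, the function $e^\phi$ is the likelihood ratio of the scalar channel, so $\hat\nu$ is the scalar posterior and $e(r)=q(P_{\lambda r})$. By (\ref{der}) and the chain rule for mutual information, the two left--hand sides are then
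\[
\frac2\lambda[\Psi(q_*)-\Psi(r)]\qquad\mbox{and}\qquad\Psi(q_*+r)-\Psi(q_*).
\]
Divide the two left--hand sides by $(q-r)^2$ and by $r^2$, respectively. The quotients extend continuously to $r=q$ and $r=0$, jointly in all the parameters, because the numerators vanish there together with their first derivatives and have jointly continuous second derivatives. At $(q_*,p_*)$, regularity makes the first quotient strictly positive and the second strictly negative. Compactness gives (\ref{two}). For the same reason, $\Psi_{\hat\rho}(r)/r^2$ is jointly continuous in $r$ and $\hat\nu$.

\pf{Step 2: states of high energy} Write $w(\nu)=\sum_iw(\nu_i)$ for a state $\nu$. We claim that for every $\epsilon'>0$,
\begin{equation}\label{exist}
\liminf_{n\to\infty}\frac1n\ln\E_0\exp\max_{|q_\nu-q|\le\epsilon'}\{H(m_\nu)+w(\nu)\}\ge\psi-\frac{\lambda q^2}4.
\end{equation}
Let $\beta>1$, and let $\mathrm d\nu$ be the uniform law on the simplex over $\cA$. Apply Lemma \ref{frac} with $k=1$, $x=1/\beta$, and with $\varrho$ the image of $\exp\{\beta w(\nu)+\lambda\beta^2qm_\nu^2/2\}\mathrm d\nu$ under $\nu\mapsto\sqrt\beta\,m_\nu$. Completing the square gives
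\begin{equation}\label{soft}
Z_n^{1/\beta}e^{-n\lambda\beta q^2/4}\le\exp\max_\nu\Big\{H(m_\nu)+w(\nu)-\frac{n\lambda\beta}4(q_\nu-q)^2\Big\}.
\end{equation}
Take any path, and write $G_j=\beta r_j$ and $\zeta(r)=\beta x_j$ on $[r_{j-1},r_j)$. Thus $\zeta$ is non--decreasing, with values in $[1,\beta]$. A final level with parameter one changes nothing, so we may take $r_T=1$. As a function of $h=\sum_jz_j/\sqrt\beta$,
\[
\frac{X_T(h)}\beta=\frac1\beta\ln\int\exp\Big\{\beta\Big[hm_\nu+w(\nu)-\frac{\lambda\beta}2(1-q)m_\nu^2\Big]\Big\}\mathrm d\nu.
\]
We bound $X_0$ by choosing a control, following \cite{AC,CGKLM}. Set $m_r=m_q$ and $e(r)=q$ for $r>q$. At each level, change the measure by the drift $\lambda\zeta(r)m_r$. Girsanov's theorem gives
\[
\frac{X_0}\beta\ge\frac1\beta\,\E X_T\Big(B_1+\lambda\int_0^1\zeta m_r\,\mathrm dr\Big)-\frac\lambda2\int_0^1\zeta e\,\mathrm dr.
\]
Restrict the integral in $X_T$ to the ball of radius $\beta^{-2}$ about $\hat\nu$. The argument of $X_T$ has mean absolute value $O(\beta)$, so $X_T/\beta$ may be replaced by the square bracket at $\nu=\hat\nu$. The error tends to zero as $\beta\to\infty$, uniformly over paths. The second term of (\ref{parisi}), divided by $\beta$, is $\frac\lambda2\int_0^1(\beta-\zeta)r\,\mathrm dr$. Using $\E m_qm_r=e(r)$ and collecting terms,
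\[
\frac{\cP_{1/\beta}(\varrho)}\beta-\frac{\lambda\beta q^2}4\ge\E[m_qB_q+w(\hat\nu)]+\inf_\zeta\frac\lambda2\int_0^1\zeta(r)[e(r)-r]\,\mathrm dr+\frac{\lambda\beta}4(1-q)^2-o(1).
\]
Since $\zeta\le\beta$, the contribution of $[q,1]$ is at least $-\frac{\lambda\beta}4(1-q)^2$. On $[0,q]$, the first inequality in (\ref{two}) and the monotonicity of $\zeta$ show that $\zeta\equiv1$ gives the smallest integral. By (\ref{ito}), the right--hand side is at least $\psi-\lambda q^2/4-o(1)$.

The states with $|q_\nu-q|>\epsilon'$ contribute at most $e^{n(C-\lambda\beta\epsilon'^2/4)}$ to the expectation of the right--hand side of (\ref{soft}). Letting $\beta\to\infty$ proves (\ref{exist}).

\pf{Step 3: the profile} The {\it profile} of a state is the empirical distribution of $\nu_1,\dots,\nu_n$. Let $g$ be a continuous function on the simplex, and consider the states in (\ref{exist}) with $\frac1n\sum_ig(\nu_i)\ge\E g(\hat\nu)+\epsilon$. By (\ref{star}), for every $t\ge0$, their contribution has exponent at most
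\[
\ln\E\exp\max_\nu\{\sqrt sZm_\nu+w(\nu)+tg(\nu)\}-t(\E g(\hat\nu)+\epsilon)-\frac{\lambda q^2}4+o(1)\qquad(\epsilon'\to0).
\]
The maximizer is unique at $t=0$, so the right derivative of the main part there is $-\epsilon$. For small $t$ and then small $\epsilon'$, this exponent is strictly less than $\psi-\lambda q^2/4$.

Using finitely many functions $g$, we may therefore restrict the maximum in (\ref{exist}) to profiles in any prescribed weak neighborhood of the law of $\hat\nu$. For such profiles, $(q_\nu,p_\nu)$ is close to $(q,p)$. By the second inequality in (\ref{two}), these states are quiet, and they remain so after rounding to a fine grid. Moreover,
\[
F(\nu)=H(m_\nu)+w(\nu)-n\big(aq+bp-\lambda q^2/4+o(1)\big),
\]
where $o(1)$ vanishes as the neighborhood shrinks. By (\ref{J}), the maximum over these states satisfies $\E_0e^{\max F}\ge e^{-n(J(q,p)+o(1))}$.

\pf{Step 4: the error probability} For large $K$, the Cauchy--Schwarz inequality shows that $\cE^c$ contributes negligibly to this expectation. On $\cE$, rounding to the grid changes $F/n$ by a quantity that vanishes with $\delta$. Parts 2 and 3 of Lemma \ref{tap} now give
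\[
e^{-nE_n(d)}=\E_0\min_ML\{\theta:\ell(M,\theta)>d\}\ge e^{-n(J(q,p)+o(1))},
\]
where $o(1)$ can be made arbitrarily small. This proves (\ref{conv}).

\subsection{The Direct Part}

The converse used a single state. The estimator must also cope with observations that support several different states, and the next lemma shows that these are too rare to matter. Call a pair of states $\nu^+,\nu^-$, with means $m^\pm$, $\epsilon_0$--{\it close} if $q_{\nu^\pm}$ and $(m^+,m^-)$ are within $\epsilon_0$ of $q_*$, and $p_{\nu^\pm}$ are within $\epsilon_0$ of $p_*$. Define
\[
F_\alpha(\nu^+,\nu^-)=\frac{F(\nu^+)+F(\nu^-)}2+\alpha n\Big[\frac{p_{\nu^+}^2+p_{\nu^-}^2}2-(m^+,m^-)^2\Big].
\]

\begin{lemma}\label{pair}
There is $\epsilon_0>0$ such that, for all sufficiently small $\alpha\ge0$, the maximum over $\epsilon_0$--close pairs satisfies
$\limsup\frac1n\ln\E_0e^{\max F_\alpha}\le\Lambda^*(\alpha)$.
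\end{lemma}

\pf{Proof} In this proof, write $m^\pm=m\pm u$ and $p_{\nu^\pm}=p\pm\tau$, and let $q=(m,m)$, $\omega=(m,u)$ and $\Delta=(u,u)=\omega^2/q+\sigma^2$. For small $\epsilon_0$, we have $(q,p)\in\cU$, and $y=(\omega,\sigma,\tau)$ is small. The square bracket in $F_\alpha$ equals
\begin{equation}\label{br}
p^2+\tau^2-(q-\Delta)^2\le p^2-q^2+2(\Delta+\tau^2).
\end{equation}
Since $\frac12[H(m^+)+H(m^-)]=H(m)+H(u)$, we can apply (\ref{star}) with the columns $m,u$. Each site then feels Gaussian fields with the joint law of
\[
h=\sqrt{\lambda q}\,Z,\qquad h'=\frac\omega q\,h+\sqrt\lambda\,\sigma Z',
\]
with $Z,Z'$ independent and standard normal. Per site, the deterministic terms of (\ref{star}) and of the two free energies add up to
\[
\frac\lambda8\sum_\pm(q_{\nu^\pm}^2-2p_{\nu^\pm}q_{\nu^\pm})-\frac\lambda4(q^2+2\omega^2+\Delta^2)
=-\frac\lambda2qp-\frac\lambda2\Delta(p-q)+\frac\lambda2\omega^2-\lambda\omega\tau.
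\]
Split the range of $(q,p,y)$ into finitely many small cells, and freeze the parameters in each. The resulting error in the exponent vanishes with the diameter of the cells. Next, replace the constraints by Lagrange multipliers, so that the maximum factorizes over the sites. For any small $\kappa\ge0$, the exponent of a cell, without the term (\ref{br}), is at most
\[
\Xi(q,p,y)=\ln\E e^{\cT}-aq-bp-\kappa(\Delta+\tau^2)-\frac\lambda2\Delta(p-q)-\frac\lambda2\omega^2.
\]
Here $\cT$ is the following maximum over single--letter laws $\nu^\pm$, with means $m\pm u$:
\begin{multline*}
\cT=\max\Big\{hm+h'u+am^2+\kappa u^2+\lambda\omega mu\\
+\frac12\sum_\pm\Big[\Big(b-\frac{\lambda q}2\pm(\kappa\tau-\lambda\omega)\Big)\nu^\pm[\theta^2]-D(\nu^\pm\|P)\Big]\Big\}.
\end{multline*}
As with (\ref{phi}), for small $a,\kappa,\omega$ the maximizer is unique and $\Xi$ is smooth. Interchanging $\nu^+$ and $\nu^-$ shows that $\cT$ is even in $y$. At $y=0$, uniqueness forces $\nu^+=\nu^-$, and so $\Xi(q,p,0)=-J(q,p)$.

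We compute the quadratic part of $\Xi$ in $y$ at $(q_*,p_*)$. There, the weight $e^\cT$ at $y=0$ turns $h$ into $\lambda q_*\Theta+\sqrt{\lambda q_*}Z$, and $\nu_h$ is the posterior of $\Theta$. To first order, only the perturbations $\nu^\pm=\nu_h(1\pm\varphi)$, with $\nu_h[\varphi]=0$, are coupled to $y$. Put
\[
\chi(\theta)=(h'+\lambda\omega m_*)\theta+(\kappa\tau-\lambda\omega)\theta^2.
\]
The quadratic part of $\cT$ is
\[
\max_\varphi\Big\{\nu_h[\varphi\chi]-\frac12\nu_h[\varphi^2]+\kappa\nu_h[\varphi\theta]^2\Big\}
=\frac12\Var_{\nu_h}\chi+\frac{\kappa\Cov_{\nu_h}(\chi,\theta)^2}{1-2\kappa v},
\]
and the quadratic part of $\ln\E e^\cT$ is the mean of this expression under the weighted law.

First let $\kappa=0$. The variable $N=h'-\lambda\omega\Theta$ is centered normal with variance $\lambda\Delta$. It is independent of $\Theta$, and its covariance with $h$ given $\Theta$ is $\lambda\omega$. We have $\chi(\Theta)=N(\Theta-m_*)+h'm_*$ and $\E[N(\Theta-m_*)|h,h']=-\lambda\omega v$. Integrating by parts twice, with $\partial_hm_*=v$,
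\[
\E N^2(\Theta-m_*)^2=\lambda\Delta\,\E v+\lambda^2\omega^2\,\E\partial_h^2(\Theta-m_*)^2=\lambda\Delta(p_*-q_*)+2\lambda\eta\omega^2.
\]
Hence $\E\Var_{\nu_h}\chi=\lambda\Delta(p_*-q_*)+\lambda\eta\omega^2$, and the quadratic part of $\Xi$ is $-\frac\lambda2(1-\eta)\omega^2$.

Next let $\omega=0$. Then $\chi=\sqrt\lambda\sigma Z'\theta+\kappa\tau\theta^2$, and the cross terms vanish on averaging over $Z'$. The quadratic part of $\Xi$ is $\kappa\eta\sigma^2-\kappa(\sigma^2+\tau^2)+O(\kappa^2|y|^2)$. The coefficients of the form are smooth in $\kappa$, so in general it equals
\[
-\frac\lambda2(1-\eta)\omega^2-\kappa\big[(1-\eta)\sigma^2+\tau^2\big]+O\big(\kappa|\omega||y|+\kappa^2|y|^2\big).
\]
Since $\eta<1$, this form is negative definite for a small fixed $\kappa>0$. By evenness and the continuity of the Hessian, there is $c_1>0$ such that
\[
\Xi(q,p,y)\le-J(q,p)-c_1(\Delta+\tau^2)
\]
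near $(q_*,p_*,0)$. In view of (\ref{br}), the lemma holds for $\alpha\le c_1/2$.\qed

We now show that, for small $\alpha$,
\begin{equation}\label{direct}
\limsup_{n\to\infty}\Lambda_n(\alpha)\le\Lambda^*(\alpha).
\end{equation}
Take $\cG$ and $c$ from (\ref{good}) with tolerance $\epsilon_0/2$, and let $\alpha<c/8$. By (\ref{W}), $e^W\le e^{\alpha n}L$. Thus $\cG^c$ contributes at most $e^{(\alpha-c)n}\le1$ to $\E_0e^W$. Since $\E_0L^2\le e^{n\lambda/2}$, the event $\cE^c$ also contributes at most one if $K$ is large. As $\Lambda^*(\alpha)\ge0$, it suffices to bound $W$ on $\cG\cap\cE$.

Let $\mu$ be the maximizer in (\ref{W}). We use the pinning lemma \cite{RT}: for every integer $t$, there is a set $I$ of at most $t$ coordinates such that, under $\mu$, the mutual information between $\theta_i$ and $\theta_{i'}$ given $\theta_I$, averaged over $i,i'$, is at most $(\ln|\cA|)/t$. Conditioning on $\theta_I$ gives $\mu=\sum_j\pi_j\mu_j$, with $f(\mu)\le\sum_j\pi_jf(\mu_j)+t\ln|\cA|$. Therefore,
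\begin{multline}\label{mix}
W\le t\ln|\cA|+\sum_{j,l}\pi_j\pi_l\Big\{\frac{f(\mu_j)+f(\mu_l)}2\\
+\alpha n\,(\mu_j\otimes\mu_l)\Big[\frac{(\theta,\theta)^2+(\theta',\theta')^2}2-(\theta,\theta')^2\Big]\Big\}.
\end{multline}
Let $\nu^j$ be a grid state whose marginals are within $O(\delta^2)$ of those of $\mu_j$. The third condition in (\ref{Mnu}) then holds for small $\delta$, its left--hand side being $O(n\delta^2\ln\frac1\delta)$. For large $t$, the inequalities of Pinsker and Markov give the first two conditions, except for indices of total weight at most $\epsilon$. Discard those indices, as well as the ones with $\pi_j<\epsilon|\cA|^{-t}$. Every term in braces is $O(n)$ on $\cE$, so this costs $O(\epsilon n)$.

For the remaining indices, $\mu_j\le Ce^{4\alpha n}\Pi$. By (\ref{good}), a pair drawn from $\mu_j\otimes\mu_l$ is $(\epsilon_0/2)$--typical with probability $1-O(e^{(8\alpha-c)n})$. By (\ref{lin}), its overlap is within $2\sqrt\delta$ of $(m_{\nu^j},m_{\nu^l})$ in mean. This also applies when $j=l$. For small $\delta$, the states $\nu^j,\nu^l$ are thus $\epsilon_0$--close, possibly after reflecting $\nu^l$. A reflection is needed only when $P$ is symmetric, and then it leaves $F_\alpha$ unchanged.

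Part 1 of Lemma \ref{tap} turns (\ref{mix}) into $W\le\max F_\alpha+O(\epsilon+\sqrt\delta)n$, the maximum being over $\epsilon_0$--close pairs. Lemma \ref{pair} now yields (\ref{direct}).

\pf{Proof of Theorem \ref{single}} The smooth function $d_\alpha$ is strictly increasing for small $\alpha$, by (\ref{exp}). Apply (\ref{conv}) at the maximizer for $\alpha'>\alpha$, and let $\alpha'\downarrow\alpha$. This gives $\limsup E_n(d_\alpha)\le J_\alpha$. On the other hand, (\ref{chernoff}) and (\ref{direct}) give
\[
E_n(d_\alpha)\ge\alpha d_\alpha-\Lambda_n(\alpha)\ge\alpha d_\alpha-\Lambda^*(\alpha)-o(1)=J_\alpha-o(1).
\]
Hence $\Lambda(\alpha)=\Lambda^*(\alpha)$ and $E(d_\alpha)=J_\alpha$. By the definition of $\Lambda^*$, the number $J_\alpha$ is the minimum of $J$ over the points of $\cU$ with $p^2-q^2\ge d_\alpha$. Parts 1 and 2 follow from (\ref{J}), with $d_0=d_{\alpha_0}$, and part 3 follows from (\ref{exp}).\qed

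\section{A Phase Transition}

Let $P$ be uniform on $\{-1,+1\}$. Under $\Pr_0$, the field $H$ is the Sherrington--Kirkpatrick Hamiltonian at inverse temperature $\sqrt\lambda$. Its free energy $F_{\rm SK}(\lambda)=\lim\frac1n\E_0\ln P^n[e^H]$ is given by the Parisi formula \cite{T06}. Define
\[
E_\infty=\frac\lambda4-F_{\rm SK}(\lambda)=-\lim_{n\to\infty}\frac1n\E_0\ln L.
\]

\begin{theorem}\label{sk}
For equiprobable $\pm1$ letters and every $\lambda>0$:
\begin{enumerate}
\item $\Lambda(\alpha)=\alpha-E_\infty$ for all $\alpha\ge\lambda/4$.
\item For $d<1$, all limit points of $E_n(d)$ lie between $E_\infty-\lambda(1-d)/4$ and $E_\infty$.
\item If $\lambda>1$, then $\Lambda$ fails to be analytic at some point of $(0,\lambda/4]$.
\end{enumerate}
\end{theorem}

The estimator $M=0$ has loss exactly one, so $E_\infty$ is the end point of the finite part of the error exponent, analogous to the zero--rate exponent of a channel. In this regime, the dominant event is that the observation looks like pure noise. The spin glass free energy, which plays no role in the MMSE, then determines the performance of the optimal estimator.

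\pf{Proof of Theorem \ref{sk}} Regard $L=L_Y$ as a function of the observation. Expanding the loss and substituting $A=2\alpha\sqrt{2/(\lambda n)}\,M$ in (\ref{W}), we get
\[
W=\alpha n+\min_A\Big\{\ln L_{Y-A}+\frac\lambda{8\alpha}\|A\|^2\Big\}.
\]
The dual form of the Gaussian transportation inequality \cite{BoG} states that
\[
\ln\E_0\exp\min_A\Big\{g(Y-A)+\frac12\|A\|^2\Big\}\le\E_0g(Y)
\]
for every Lipschitz $g$. For $\alpha\ge\lambda/4$, it yields $\Lambda(\alpha)\le\alpha-E_\infty$. The lower bound in part 2 follows from (\ref{chernoff}) with $\alpha=\lambda/4$.

Conversely, fix $0<t<1$ and let $Y'=tY+\sqrt{1-t^2}\,\tilde Y$, where $\tilde Y$ is independent pure noise. Let $\mu=\E_0[\Pi_{Y'}|Y]$, where $\Pi_{Y'}$ is the posterior computed from $Y'$. Chatterjee's theorem on disorder chaos \cite{C} states that, for two zero--field Sherrington--Kirkpatrick systems whose disorders have a fixed correlation less than one, the mean squared overlap tends to zero. With correlation $t^2$, this says that $\E_0\|\mu[\theta\theta^T]\|^2=o(n^2)$. For each $\delta$, we thus have $\mu\in\cM_{P^n}$ with high probability.

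By the concavity of $f$,
\[
\E_0f(\mu)\ge\E_0\ln L-\sqrt{\lambda n/2}\;\E_0\|Y-Y'\|_\op\ge\E_0\ln L-Cn\sqrt{1-t}.
\]
Since $f(\mu)\le\ln L$, Markov's inequality and the concentration of $\ln L$ show that
\[
f(\mu)\ge-n\big(E_\infty+5C\sqrt{1-t}\big)
\]
with probability at least $1/2$ for large $n$. Apply part 3 of Lemma \ref{tap} with $\nu=P^n$, and let $t\uparrow1$. We obtain $\limsup E_n(d)\le E_\infty$ for every $d<1$, which completes part 2. Letting $d\uparrow1$ in (\ref{chernoff}) completes part 1.

Finally, if $\lambda>1$, then $\Lambda$ is strictly convex near zero, by Theorem \ref{single} and (\ref{exp}). The smallest $\alpha$ beyond which $\Lambda$ is affine therefore lies in $(0,\lambda/4]$, and $\Lambda$ cannot be analytic there.\qed

\end{document}
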